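\documentclass[12pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\B}{\mathcal B}
\newcommand{\tw}{\mathrm{tw}}
\begin{document}

{\Large\bfseries Trees, brambles, and the diameter of graph associahedra}

\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\em Abstract.}
We study how the diameter of a graph associahedron depends on the underlying graph. For every tree, we give a closed formula that is correct up to a universal constant factor. For every connected graph, we show that the diameter is within a polylogarithmic factor of the least total depth of a search tree. We also find the order of the largest diameter among graphs of given treewidth and among planar graphs. The lower bounds rest on deleting vertices along a sequence of rotations, and on an area attached to a bramble.

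\section{Introduction}

A search tree on a connected graph $G$ is built by choosing a vertex as the root and proceeding recursively in the components left by its removal. Search trees are related by \emph{rotations}, which exchange a parent and a child. The resulting flip-graph is the $1$-skeleton of a polytope, the graph associahedron of $G$ \cite{CD,Pos}. Paths, cycles, and complete graphs give associahedra, cyclohedra, and permutohedra. We write $\delta(G)$ for the diameter of this flip-graph and $n$ for the number of vertices of $G$.

The diameter is well understood for paths and cycles \cite{STT,Pou14,Pou17}, although computing a single distance is NP-hard already for paths \cite{Dor}. Finding it for other graphs is among the problems surveyed by Ceballos and Pilaud \cite{CP}. Manneville and Pilaud \cite{MP} showed that $\delta(G)$ lies between the number of edges of $G$ and $\binom n2$. For trees, Cardinal, Langerman, and P\'erez-Lantero \cite{CLP} found that the largest value has order $n\log n$, while paths and stars give order $n$. Berendsohn \cite{Ber} determined the order of $\delta(G)$ for all caterpillars. His thesis \cite{BerT} treats further classes of trees, including, as we recall, those of bounded pathwidth. To our knowledge the case of an arbitrary tree has remained open, and our first result settles it.

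For a vertex $x$ of a tree $G$, let $a(x)$ be the size of the second largest component of $G-x$, and let $r(x)$ be the number of vertices of $G-x$ outside its two largest components. Logarithms are in base $2$, and all implied constants are universal.

\begin{theorem}\label{T1}
For every tree $G$ with $n\geq2$ vertices,
$$
\delta(G)=\Theta\Bigg(n+\sum_{x\,:\,r(x)>0}r(x)\log\Big(2+\frac{a(x)}{r(x)}\Big)\Bigg).
$$
\end{theorem}

Beyond trees, Cardinal, Pournin, and Valencia-Pabon \cite{CPV} treated trivially perfect graphs and some complete bipartite graphs. They also proved that $\delta(G)=O(\tw(G)\,n\log n)$, where $\tw(G)$ is the treewidth, and that this has the right order for some graphs of pathwidth two. We obtain the right order for every value of the treewidth.

\begin{theorem}\label{T2}
Every connected graph satisfies $\delta(G)\geq\lfloor(\tw(G)+1)^2/4\rfloor$. For $2\leq t<n$, the largest value of $\delta(G)$ over connected $n$-vertex graphs of treewidth at most $t$ is $\Theta(tn\log(2n/t))$, and the same holds for pathwidth. Over connected planar graphs it is $\Theta(n^{3/2})$.
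\end{theorem}

Hence a family of graph associahedra has quadratic diameter exactly when the graphs have linear treewidth. This includes cubic expanders, which have only $3n/2$ edges.

Our last result applies to each graph individually. Let $D(G)$ be the least possible sum of the depths of the vertices in a search tree on $G$, where the root has depth $0$. This quantity involves no rotations.

\begin{theorem}\label{T3}
There is a constant $C$ such that every connected graph with $n\geq2$ vertices satisfies
$$
\frac{D(G)}{C\log^8n}\leq\delta(G)\leq2D(G).
$$
\end{theorem}

One logarithm is necessary here, as paths show. We do not obtain a constant-factor formula for graphs other than trees.

Our starting point is the method by which Parlier and Pournin \cite{PP}, following \cite{Pou14}, bound flip distances in punctured disks. Deleting a vertex turns a sequence of flips into a sequence of flips in a smaller object. The flips that survive are counted by induction, and those that vanish are counted directly. For search trees, such projections appear in \cite{MP,CLP}, and vanishing rotations are counted in \cite{CLP,Ber} through alternations, an idea of Wilber \cite{Wil}. We use these tools in Section \ref{S3}. An alternation detects a single edge, and in Section \ref{S4} we replace it by an area that detects a large separator.

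\section{Preliminaries}

We first describe rotations in terms of vertex orders, and then explain how vertex deletions act on them.

\subsection{Search trees and rotations}

Let $\sigma$ be an order on the vertices of a connected graph $G$. If $P$ is the set of vertices listed before $v$, the \emph{tube} of $v$ is the vertex set of the component of $G-P$ that contains $v$. Inclusion of tubes arranges the vertices in a rooted tree, the search tree of $\sigma$. The sum of its depths is the sum of the sizes of the tubes, minus $n$.

An \emph{exchange} swaps two consecutive vertices $u$ and $v$. Suppose that $u$ comes first, and let $P$ be the set of vertices before it. The exchange is \emph{idle} if $u$ and $v$ lie in different components of $G-P$, and then no tube changes. Otherwise it is a \emph{rotation}: $v$ takes over the tube $X$ of $u$, the new tube of $u$ is its component in $X-v$, and the other tubes are unchanged.

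Two orders have the same search tree exactly when idle exchanges connect them. Such exchanges can make any parent and child consecutive, and they can make the vertices of any tube consecutive. The distance $d(\sigma,\tau)$ between two search trees is thus the least number of rotations in a sequence of exchanges from $\sigma$ to $\tau$. Moreover, we may work inside a tube as if it were the whole graph.

The following upper bound is standard (see \cite{CLP,CPV}).

\begin{lemma}\label{Lup}
$\delta(G)\leq2D(G)$.
\end{lemma}
\begin{proof}
Fix a search tree of total depth $D(G)$. From any order, at most $n-1$ exchanges bring its root to the front. Doing the same in each remaining component reaches this tree after at most $D(G)$ rotations.
\end{proof}

\subsection{Deleting vertices}

Let $H$ be a connected subgraph of $G$. Deleting the other vertices from all the orders in a sequence of exchanges gives a sequence of exchanges for $H$. An exchange vanishes unless both its vertices are in $H$. An idle exchange that survives stays idle, since vertices in different components of $G-P$ are in different components of $H-P$. Each rotation in the new sequence therefore comes from a rotation of the same two vertices in the old one.

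\begin{lemma}\label{Ldel}
If $H_1,\dots,H_p$ are vertex-disjoint connected subgraphs of $G$, then $\delta(G)\geq\sum_i\delta(H_i)$. Moreover, $\delta(G)\geq n-1$.
\end{lemma}
\begin{proof}
Take two orders that induce orders at distance $\delta(H_i)$ on each $H_i$. A rotation survives in at most one $H_i$, which gives the first bound. For the second, note that reversing an order exchanges the ends of every edge, and that these exchanges are rotations.
\end{proof}

Call an order \emph{peeling} if each of its final segments induces a connected graph. In a rooted tree, an order that lists every vertex after its descendants is peeling. A peeling order of a tree induces a peeling order on every subtree.

Let $H$ be a tree contained in $G$. An edge $e$ of $H$ splits it into two \emph{sides}. We say that $\sigma$ \emph{interleaves $e$ $m$ times} if it induces a peeling order on $H$ and lists $2m$ vertices alternately from the two sides, none of them later than the first end of $e$. The next lemma is a form of the alternation bound of \cite{Wil,CLP}.

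\begin{lemma}\label{Lalt}
Suppose that $\sigma$ interleaves $e$ $m$ times, and that $\tau$ lists one side of $e$ entirely before the other. Then every sequence from $\sigma$ to $\tau$ contains at least $m$ rotations between vertices on opposite sides of $e$.
\end{lemma}
\begin{proof}
After deleting vertices, we may assume that $G=H$. Given an order, list the vertices whose tube contains both ends of $e$, and count the changes of side along this list. The count is at least $2m-1$ for $\sigma$ and is $0$ for $\tau$. Idle exchanges do not affect the list. A rotation of $u$ and $v$ either leaves it unchanged or replaces a factor $u$ or $uv$ by a factor $v$ or $vu$. The count is unchanged if $u$ and $v$ are on the same side, and otherwise changes by at most $2$.
\end{proof}

A \emph{dissection} of a tree cuts an edge and continues recursively in its two sides. There is always an order $\tau$ that lists one side before the other for every cut. Two vertices are on opposite sides of at most one cut. Consequently, the bounds that Lemma \ref{Lalt} gives for the cuts of a dissection add up.

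\section{Trees}\label{S3}

In this section $G$ is a tree, rooted at a vertex $\rho$. The words child and descendant refer to $G$, unless a search tree is specified. We bound $\delta(G)$ from both sides by an auxiliary quantity $K$, and then estimate $K$.

Let $G_x$ be the subtree formed by $x$ and its descendants, and let $s(x)$ be its size. At each vertex with children, call one child with the largest subtree \emph{heavy} and the others \emph{light}. The edges to heavy children partition the vertices into \emph{heavy paths}. Let $L(x)$ be the union of the subtrees of the light children of $x$, and put $m(x)=|L(x)|$. For a subpath $I$ of a heavy path, write
$$
L(I)=\bigcup_{x\in I}L(x),\qquad m(I)=|L(I)|,\qquad \hat I=I\cup L(I).
$$

We split the heavy paths at weighted medians, as in \cite{Meh,Ber}. Choose a \emph{pivot} $z(I)$ in $I$ such that the parts $I^-$ below it and $I^+$ above it satisfy $m(I^\pm)\leq m(I)/2$. Starting from each heavy path, repeat this in the nonempty parts. Let $K$ be the sum of $m(I)$ over all subpaths that occur, including the heavy paths themselves. In particular, $K\geq\sum_xm(x)$.

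\begin{lemma}\label{Ltreeup}
$\delta(G)\leq6n+4K$.
\end{lemma}
\begin{proof}
We show that every order is within $3n+2K$ rotations of one fixed search tree.

First, at most $n-1$ rotations lead to an order that lists every vertex after its descendants. Indeed, suppose that some tube misses $\rho$. In the search tree, choose a parent $u$ whose tube contains $\rho$ and a child $v$ of $u$ whose tube does not. The tube of $u$ minus that of $v$ is connected, so after rotating $u$ and $v$ both their tubes contain $\rho$. Repeat until all tubes contain $\rho$. The order $\sigma$ we reach has the required form.

Let $x_1,\dots,x_p=\rho$ be the heavy path $P$ that ends at the root. For $j=1,\dots,p-1$ in turn, we move $x_j$ as follows. Carry it past the vertices of $L(P)$ that separate it from $x_{j+1}$, and then past $x_{j+1}$. The sets $L(x_1),\dots,L(x_j)$ are all listed earlier, so the tube of $x_j$ is now $\{x_1,\dots,x_j\}$. Idle exchanges then take $x_j$ to the position just before $x_{j-1}$, or to the very end if $j=1$. Each vertex of $L(P)$ is involved in at most one of the rotations. After at most $m(P)+p-1$ rotations, the order consists of $L(P)$, listed as in $\sigma$, followed by $x_p,\dots,x_1$.

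Now $P$ is a tube. By the first paragraph, applied to $P$ rooted at $x_1$, at most $p-1$ rotations turn $x_p,\dots,x_1$ into any prescribed order on $P$. We choose the order that lists $z(P)$ first and then, recursively, $P^-$ and $P^+$.

Next, move $z(P)$ to the front, using at most $m(P)$ rotations. The subtrees of its light children, and the sets $\hat I$ for $I=P^\pm$, become tubes. In each such $\hat I$, the order lists $L(I)$ and then $I$, beginning with $z(I)$. We can therefore continue in the same way, at a cost of at most $m(I)$ for each subpath $I$.

At the end, the subtree of each light child of a vertex of $P$ is a tube, still ordered as in $\sigma$. We treat these subtrees recursively, omitting the first paragraph. The final search tree does not depend on $\sigma$, and the number of rotations is at most $n+\sum_xm(x)+2n+K\leq3n+2K$.
\end{proof}

For the lower bound, the \emph{shuffle} of two lists takes entries from them alternately, beginning with the first list, and appends what remains when one of them runs out.

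\begin{lemma}\label{Ltreelow}
$\delta(G)\geq K/3$.
\end{lemma}
\begin{proof}
We use two dissections, each with its own peeling order.

For the first, let $c_1,\dots,c_d$ be the children of $x$ by nonincreasing size, with $c_1$ heavy. Dissect $G_x$ by cutting $xc_d,\dots,xc_1$ in this order, and continue in each $G_{c_i}$. Order $G_x$ recursively: start with the order of $G_{c_1}$, shuffle the current list with the order of $G_{c_i}$ for $i=2,\dots,d$, and append $x$. For $i\geq2$, the current list has at least $s(c_i)$ entries, so the cut $xc_i$ is interleaved $s(c_i)$ times. Lemma \ref{Lalt} gives
\begin{equation}\label{E1}
\delta(G)\geq\sum_xm(x).
\end{equation}

For the second, dissect $\hat I$ by cutting the edge between $I^-$ and $z=z(I)$, then the edge between $z$ and $I^+$, and then the edges from $z$ to its light children. Edges that do not exist are skipped, and we continue in the resulting pieces.

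The order is again recursive. To order $L(z)$, concatenate the orders of the light subtrees at $z$. To order $L(I)$, shuffle $L(z)$ with $L(I^+)$, and then shuffle the result with $L(I^-)$. If $P$ is a heavy path, order $\hat P$ by listing $L(P)$ and then $P$ from bottom to top. Every vertex comes after its descendants, and the edges of $P$ have both ends after all of $L(P)$. The two cuts next to $z$ are thus interleaved, in total,
$$
\min\{m(I^-),m(z)+m(I^+)\}+\min\{m(z),m(I^+)\}
$$
times. The first minimum is $m(I^-)$. Hence the total is either $m(I)-m(z)$ or $m(I)-m(I^+)$, and in both cases it is at least $(m(I)-m(z))/2$. Each vertex is the pivot of exactly one subpath, so
\begin{equation}\label{E2}
2\delta(G)\geq K-\sum_xm(x).
\end{equation}
Adding (\ref{E1}) and (\ref{E2}) proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemmas \ref{Ldel}, \ref{Ltreeup}, and \ref{Ltreelow}, we have $\delta(G)=\Theta(n+K)$ for any root. Choose $\rho$ so that every component of $G-\rho$ has at most $n/2$ vertices. For $x\neq\rho$, a largest component of $G-x$ is then the one containing $\rho$. Hence $r(x)=m(x)$ and $s(x)=1+m(x)+a(x)$. Below, terms with $m(x)=0$ are omitted, and $P$ denotes the heavy path containing $x$.

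Suppose that $x$ lies in $d(x)$ of the subpaths, so that $K=\sum_xm(x)d(x)$. The value of $m$ is at least halved at each step, which gives $d(x)\leq1+\log(m(P)/m(x))$. At most $2^{d-1}$ vertices of $P$ have $d(x)=d$, so $\sum_{x\in P}3^{-d(x)}\leq1$. Gibbs' inequality then gives $K\geq\sum_xm(x)\log_3(m(P)/m(x))$. Therefore $n+K$ has the order of
$$
\Lambda'=n+\sum_xm(x)\Big(1+\log\frac{m(P)}{m(x)}\Big).
$$

Let $\Lambda$ be the expression in the theorem, and put
$$
N=\sum_P|\hat P|=n+\sum_xm(x),\qquad E=\sum_xm(x)\log\frac{|\hat P|}{m(x)}.
$$
Both $\Lambda$ and $\Lambda'$ are at least $N/2$. It suffices to show that each differs from $E$ by $O(N)$.

For $\Lambda'$, this follows from $m(P)\log(|\hat P|/m(P))\leq|\hat P|$. For $\Lambda$, the terms at $\rho$ are $O(n)$. At any other vertex, $\log(2+a(x)/m(x))$ is within $1$ of $\log(s(x)/m(x))$. Finally, the intervals $(s(x)-m(x),s(x)]$, for $x\in P$, are disjoint subsets of $(0,|\hat P|]$. Thus
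$$
0\leq\sum_{x\in P}m(x)\log\frac{|\hat P|}{s(x)}\leq\sum_{j=1}^{|\hat P|}\log\frac{|\hat P|}{j}\leq|\hat P|\log e,
$$
and summing over the heavy paths finishes the proof.
\end{proof}

\section{Graphs of large treewidth}\label{S4}

We now give a lower bound that takes the size of separators into account, and use it to prove Theorem \ref{T2}.

\subsection{The area of an order}

A \emph{bramble} $\B$ is a family of nonempty connected vertex sets, any two of which meet or are joined by an edge. The \emph{hitting number} of a family is the least size of a vertex set meeting all its members. Seymour and Thomas \cite{ST} proved that the largest hitting number of a bramble in $G$ is $\tw(G)+1$.

For a vertex set $P$, let $\B(P)$ consist of the members of $\B$ that avoid $P$. A \emph{coordinate} is a real function of $P$ that depends only on $\B(P)$ and changes by at most $1$ when a vertex is added to $P$. For any subfamily of $\B$, the hitting number of its members that avoid $P$ is a nonincreasing coordinate. Maxima and minima of coordinates are coordinates.

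Fix two coordinates $f$ and $g$. If $P_t$ is the set of the first $t$ vertices of $\sigma$, we define the \emph{area} of $\sigma$ by
$$
\Phi(\sigma)=\sum_{t=1}^nf(P_{t-1})\big(g(P_t)-g(P_{t-1})\big).
$$

\begin{lemma}\label{Larea}
For any two orders, $|\Phi(\sigma)-\Phi(\tau)|\leq2d(\sigma,\tau)$. If $f$ and $g$ are nonincreasing, the factor $2$ can be dropped.
\end{lemma}
\begin{proof}
Consider an exchange of $u$ and $v$, with $P$ listed before them, and write $Pu$ for $P\cup\{u\}$. Up to sign, the area changes by
$$
\big(f(Pu)-f(P)\big)\big(g(Puv)-g(Pu)\big)-\big(f(Pv)-f(P)\big)\big(g(Puv)-g(Pv)\big).
$$
Both products lie in $[-1,1]$, and in $[0,1]$ if $f$ and $g$ are nonincreasing.

It remains to see that an idle exchange changes nothing. All members of $\B(P)$ lie in one component of $G-P$. One of the two vertices, say $u$, is outside this component. Then $\B(Pu)=\B(P)$ and $\B(Puv)=\B(Pv)$, so both products vanish.
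\end{proof}

\begin{corollary}\label{Ctw}
If $G$ has a bramble of hitting number $q$, then $\delta(G)\geq\lfloor q^2/4\rfloor$.
\end{corollary}
\begin{proof}
Split a smallest hitting set into parts $A$ and $B$ of sizes $\lfloor q/2\rfloor$ and $\lceil q/2\rceil$. By minimality, $\B(B)$ has hitting number $|A|$ and $\B(A)$ has hitting number $|B|$. Let $f(P)$ and $g(P)$ be the hitting numbers of $\B(B\cup P)$ and $\B(A\cup P)$.

An order that begins with $A$ has area $0$, because $g$ is constant until $f$ has reached $0$. An order that begins with $B$ has area $-|A||B|$, because $f$ stays equal to $|A|$ while $g$ falls from $|B|$ to $0$. Now apply Lemma \ref{Larea}.
\end{proof}

A larger area is obtained by making the point $(f,g)$ run many times around a triangle.

\begin{lemma}\label{Lblocks}
Suppose that $n\geq2$. Let $\B$ be a bramble, let $W_1,\dots,W_m$ be disjoint vertex sets, and let $k$ be a positive integer. Suppose that, for every $j$, the members of $\B$ that meet $W_j$ and avoid $W_1,\dots,W_{j-1}$ have hitting number at least $k$. Then $\delta(G)\geq mk^2/47$.
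\end{lemma}
\begin{proof}
For $1\leq j\leq m$, let $r_j(P)$ be the smaller of $k$ and the hitting number of the members of $\B(P)$ that meet $W_j$. Put $r_0=0$ and
$$
b_j=\min\{k-r_j,\;r_{j+1}\}\qquad(0\leq j<m).
$$
Let $f$ be the largest $b_j$ with $j\equiv0\pmod3$, and let $g$ be the largest $b_j$ with $j\equiv1\pmod3$, or $0$ if there is none. Both are coordinates with values in $[0,k]$.

Let $\sigma$ begin with $W_1,\dots,W_m$. While $W_j$ is being listed, $r_i=0$ for $i<j$ and $r_i=k$ for $i>j$, and $r_j$ falls from $k$ to $0$ in unit steps. Hence $b_{j-1}=r_j$, $b_j=k-r_j$ if $j<m$, and every other $b_i$ is $0$. If $j\equiv1\pmod3$ and $j<m$, these steps contribute $k(k+1)/2$ to the area. At all other steps, either $f$ is zero or $g$ is constant. Thus $\Phi(\sigma)\geq(m-1)k^2/6$.

Let $q\geq k$ be the hitting number of $\B$, and let $\tau$ begin with a smallest hitting set. After $q$ steps $g$ is constant, so $|\Phi(\tau)|\leq q^2$. Corollary \ref{Ctw} gives $q^2\leq4\delta(G)+1\leq5\delta(G)$. By Lemma \ref{Larea}, $(m-1)k^2\leq42\delta(G)$. Adding $k^2\leq5\delta(G)$ gives the result.
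\end{proof}

\subsection{Extremal graphs}

\begin{proof}[Proof of Theorem \ref{T2}]
The first assertion follows from Corollary \ref{Ctw} and \cite{ST}.

For the upper bounds we use Lemma \ref{Lup}. A graph of treewidth at most $t$ has a set of at most $t+1$ vertices whose removal leaves components of at most half its size. Listing such sets first, recursively, gives a search tree of depth at most $(t+1)\lceil\log(n/t)\rceil+t$. For planar graphs, the separators of \cite{LT} give depth $O(\sqrt n)$.

For the lower bounds, Lemma \ref{Ldel} allows us to reach exactly $n$ vertices by attaching leaves. In the planar case, take the grid with $k$ rows and $2k$ columns, where $k=\lfloor\sqrt{n/2}\rfloor$. Let $W_j$ be column $j$, for $j\leq k$. A member of $\B$ is the union of one of the last $k$ columns with the part of a row that runs from some column $j\leq k$ to the right end. Any two members meet. A set of fewer than $k$ vertices misses a row and one of the last $k$ columns. Lemma \ref{Lblocks} therefore gives $\delta(G)\geq k^3/47$.

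For the pathwidth, put $k=\lfloor t/2\rfloor$, and let $p$ be the largest power of two with $2kp\leq n$. Take cliques $Q_0,\dots,Q_{p-1}$ of size $k$, join consecutive ones completely, and attach a leaf to each of their vertices. The pathwidth is at most $2k$, even with further leaves. Call $Q_i$ together with its leaves \emph{column $i$}. If $p=1$, then $n<4k$ and the first assertion, or Lemma \ref{Ldel} when $k=1$, suffices. Assume that $p\geq2$.

Let $\sigma$ list the leaves column by column, with the columns sorted by their reversed binary expansions of length $\log p$, and then list $Q_0,\dots,Q_{p-1}$. Let $\tau$ list the columns in increasing order. Choosing one vertex of each $Q_i$, together with its leaf, gives a caterpillar. Dissect it by repeatedly halving the range of columns. In a range of $2^j$ columns, $\sigma$ lists the leaves alternately from the two halves, so the cut is interleaved $2^{j-1}$ times. By Lemma \ref{Lalt}, any sequence from $\sigma$ to $\tau$ has at least $(p/2)\log p$ rotations between vertices of this caterpillar in different columns.

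Two vertices in different columns belong together to a fraction $1/k^2$ of the caterpillars. Averaging gives $\delta(G)\geq k^2(p/2)\log p$. Since $p>n/(4k)$, this has the required order.
\end{proof}

\section{Arbitrary graphs}

We prove Theorem \ref{T3} by applying Lemma \ref{Lblocks} to the pieces of a recursive decomposition of $G$. Here $c$, $C$, $C_1$, and $C_2$ denote positive universal constants.

Let $H$ be a connected graph with $h\geq2$ vertices. A \emph{separation} is a partition $(A,S,B)$ of its vertices with $S\neq\emptyset$, with $|A|\leq|B|$, and with no edge between $A$ and $B$. Put
$$
\kappa(H)=\min_{(A,S,B)}\frac{|S|\,h^2}{(|A|+|S|)(|B|+|S|)}.
$$
We need three known results.
\begin{enumerate}
\item[(F1)] There is a random path in $H$ whose ends are independent uniform vertices and which contains any given vertex with probability at most $C\log h/\kappa(H)$. This is the approximate max-flow min-cut theorem for uniform demands and vertex capacities \cite{LR,FHL}, with the flow scaled to total mass one.
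\item[(F2)] Suppose that each vertex of $H$ can send one unit of flow, possibly split, to a set of at most $q$ sinks, with total flow at most $L$ at every vertex. Then $H$ has a spanning forest whose trees each contain one sink and at most $(1+\ln q)L$ vertices \cite{CKL}.
\item[(F3)] There is $\varepsilon>0$ such that, for every even $q\geq4$, some cubic graph on $q$ vertices has at least $\varepsilon|U|$ edges leaving each set $U$ of at most $q/2$ vertices \cite{Bol}.
\end{enumerate}

Sampling paths from a flow is a familiar way to build brambles \cite{GM}. We use it to obtain a bramble that leaves half of the vertices free to serve as the sets $W_j$.

\begin{lemma}\label{Lone}
$\delta(H)\geq c\,\kappa(H)\,h/\log^7h$.
\end{lemma}
\begin{proof}
Write $\lambda=\log h$, and let $\eta$ be the bound in (F1). Let $q$ be the largest even integer not exceeding $1/(12\eta)$, and put $k=\lfloor\gamma q/\lambda^3\rfloor$ for a small constant $\gamma>0$. If $k=0$, then $\kappa(H)=O(\lambda^4)$ and the bound $\delta(H)\geq h-1$ suffices. Assume that $k\geq1$, so that $q\geq4$, and let $X$ be a graph on $\{1,\dots,q\}$ as in (F3).

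Choose independent uniform vertices $a_1,\dots,a_q$ of $H$. For each edge $ij$ of $X$, independently draw the path of (F1) conditioned on having ends $a_i$ and $a_j$. Call the union of these paths the \emph{core}. Its expected size is at most $3q\eta h/2\leq h/8$, so with probability at least $3/4$ it has at most $h/2$ vertices.

Let $\ell_a(x)$ be the probability that the path of (F1) contains $x$, given that its second end is $a$. For each $x$, the sum $\sum_i\ell_{a_i}(x)$ has independent terms in $[0,1]$ and mean at most $1$. The edges of $X$ split into four matchings, and the number of paths through $x$ that come from one matching is a sum of the same kind. Such a sum exceeds $t$ with probability at most $e^{2-t}$. By a union bound over these $5h$ sums, we can fix an outcome in which the core has at most $h/2$ vertices and, for every $x$,
$$
\text{$x$ lies on at most $C_1\lambda$ of the paths,}\qquad\sum_i\ell_{a_i}(x)\leq C_1\lambda.
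$$

Let each vertex $v$ send $1/q$ units to each $a_i$, following the law of the path with ends $v$ and $a_i$ and stopping at the first sink it meets. The flow at any vertex is at most $C_1\lambda h/q$. By (F2), $H$ has a spanning forest whose trees are rooted at vertices $a_i$ and have at most $C_2\lambda^2h/q$ vertices each.

Put $m=\lceil h/(4q)\rceil$, and call a tree \emph{large} if it has at least $m$ vertices outside the core. At least $h/2$ vertices lie outside the core, and at most $h/4$ of them are in trees that are not large. Hence there are at least $q/(4C_2\lambda^2)$ large trees. In each of them, list the vertices outside the core by nonincreasing distance from the root, measured in the tree. For $j\leq m$, let $W_j$ consist of the $j$-th vertex of each large tree. The tree path from such a vertex to its root avoids $W_1,\dots,W_{j-1}$.

Let $\B$ consist of the connected vertex sets that contain $a_i$ for more than half of the indices $i$. Any two of them meet. To check the hypothesis of Lemma \ref{Lblocks}, fix $j$ and a set $Z$ of fewer than $k$ vertices. Delete from $X$ the edges whose paths meet $Z$. There are at most $d=C_1k\lambda$ of them, and $d<\varepsilon q/2$ when $\gamma$ is small. If every remaining component had at most $q/2$ vertices, (F3) would give $2d\geq\varepsilon q$. So some component $Y$ has more than $q/2$ vertices, and (F3) shows that it misses at most $d/\varepsilon$ vertices. The paths of the surviving edges of $Y$ form a connected subset $R$ of the core that avoids $Z$.

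At most $k+d/\varepsilon$ large trees meet $Z$ or have their root outside $R$. When $\gamma$ is small, this is less than $q/(4C_2\lambda^2)$, so some large tree does neither. Add to $R$ the path in this tree from its root to its vertex in $W_j$. We obtain a member of $\B$ that meets $W_j$ and avoids $Z$ and $W_1,\dots,W_{j-1}$.

Lemma \ref{Lblocks} now gives $\delta(H)\geq mk^2/47=\Omega(qh/\lambda^6)$. Since $q=\Omega(\kappa(H)/\lambda)$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The upper bound is Lemma \ref{Lup}. For the lower bound, we build an order recursively, starting from the \emph{piece} $G$. In a piece $H$ with $h\geq2$ vertices, choose a separation $(A,S,B)$ attaining $\kappa(H)$. List $S$ first, and treat the components of $H-S$ as new pieces. The tubes of the vertices of $S$ have total size at most
$$
|S|\,h\leq\kappa(H)\,(|A|+|S|).
$$
Thus $D(G)$ is at most the sum of the right-hand sides over these pieces.

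Fix $i\geq1$, and consider the pieces with $2^i\leq h<2^{i+1}$. None of them contains two disjoint others, so they form nested chains, and different chains are vertex-disjoint. In a chain, each piece has more than half the vertices of the previous one, so it lies in the part $B$ of the previous separation. The sets $A\cup S$ along the chain are therefore disjoint, and their total size is less than $2^{i+1}$.

Let $H$ be a piece of the chain with $\kappa(H)$ largest. The chain contributes at most $2\kappa(H)h$, which is $O(\delta(H)\log^7n)$ by Lemma \ref{Lone}. By Lemma \ref{Ldel}, the chains for one value of $i$ contribute $O(\delta(G)\log^7n)$ together. There are at most $\log n$ values of $i$.
\end{proof}

\begin{remark}
For a complete graph, $\delta(G)=D(G)=\binom n2$. For a path, $\delta(G)$ has order $n$ while $D(G)$ has order $n\log n$. The upper bound in Theorem \ref{T3} thus has the right order, and the exponent $8$ cannot be replaced by a number smaller than $1$.
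\end{remark}

Seven of the eight logarithms come from flows and sampling in Lemma \ref{Lone}. We expect that paths are in fact the worst case.

\begin{conjecture}
Every connected graph with $n\geq2$ vertices satisfies $\delta(G)=\Omega(D(G)/\log n)$.
\end{conjecture}

\begin{thebibliography}{99}\small
\bibitem{Ber} B. A. Berendsohn, \emph{The diameter of caterpillar associahedra}, Proc. SWAT 2022.
\bibitem{BerT} B. A. Berendsohn, \emph{Search trees on graphs}, doctoral thesis, Freie Universit\"at Berlin, 2024.
\bibitem{Bol} B. Bollob\'as, \emph{The isoperimetric number of random regular graphs}, European J. Combin. 9 (1988).
\bibitem{CLP} J. Cardinal, S. Langerman, P. P\'erez-Lantero, \emph{On the diameter of tree associahedra}, Electron. J. Combin. 25 (2018).
\bibitem{CPV} J. Cardinal, L. Pournin, M. Valencia-Pabon, \emph{Diameter estimates for graph associahedra}, Ann. Comb. 26 (2022).
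\bibitem{CD} M. Carr, S. L. Devadoss, \emph{Coxeter complexes and graph-associahedra}, Topology Appl. 153 (2006).
\bibitem{CP} C. Ceballos, V. Pilaud, \emph{The diameter of type D associahedra and the non-leaving-face property}, European J. Combin. 51 (2016).
\bibitem{CKL} J. Chen, R. Kleinberg, L. Lov\'asz, R. Rajaraman, R. Sundaram, A. Vetta, \emph{(Almost) tight bounds and existence theorems for single-commodity confluent flows}, J. ACM 54 (2007).
\bibitem{Dor} J. Dorfer, \emph{Flip distance between triangulations of convex polygons is NP-complete}, arXiv:2602.22874.
\bibitem{FHL} U. Feige, M. Hajiaghayi, J. R. Lee, \emph{Improved approximation algorithms for minimum weight vertex separators}, SIAM J. Comput. 38 (2008).
\bibitem{GM} M. Grohe, D. Marx, \emph{On tree width, bramble size, and expansion}, J. Combin. Theory Ser. B 99 (2009).
\bibitem{LR} T. Leighton, S. Rao, \emph{Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms}, J. ACM 46 (1999).
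\bibitem{LT} R. J. Lipton, R. E. Tarjan, \emph{A separator theorem for planar graphs}, SIAM J. Appl. Math. 36 (1979).
\bibitem{MP} T. Manneville, V. Pilaud, \emph{Graph properties of graph associahedra}, S\'em. Lothar. Combin. 73 (2015).
\bibitem{Meh} K. Mehlhorn, \emph{Nearly optimal binary search trees}, Acta Inform. 5 (1975).
\bibitem{PP} H. Parlier, L. Pournin, \emph{Once punctured disks, non-convex polygons, and pointihedra}, arXiv:1602.04576.
\bibitem{Pos} A. Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009).
\bibitem{Pou14} L. Pournin, \emph{The diameter of associahedra}, Adv. Math. 259 (2014).
\bibitem{Pou17} L. Pournin, \emph{The asymptotic diameter of cyclohedra}, Israel J. Math. 219 (2017).
\bibitem{ST} P. D. Seymour, R. Thomas, \emph{Graph searching and a min-max theorem for tree-width}, J. Combin. Theory Ser. B 58 (1993).
\bibitem{STT} D. D. Sleator, R. E. Tarjan, W. P. Thurston, \emph{Rotation distance, triangulations, and hyperbolic geometry}, J. Amer. Math. Soc. 1 (1988).
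\bibitem{Wil} R. Wilber, \emph{Lower bounds for accessing binary search trees with rotations}, SIAM J. Comput. 18 (1989).
\end{thebibliography}

\end{document}
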